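# Maximal no-three-in-line sets of sublinear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** How few points can be placed in the $n\times n$ grid, with no three collinear, so that no further point can be added? This question goes back to Adena, Holton and Kelly (1974) and Gardner (1976). The best known bounds were $\Omega(n^{2/3})$ and the trivial $2n$. We prove that the answer lies between $n^{4/5-o(1)}$ and $n/(\log n)^{1/2-o(1)}$. We also show that the answer is $\Theta(n^{2/3})$ in the related covering problem of Erdős and Purdy, removing the logarithm from Alon's bound.

## 1. Introduction

Let $G=[n]^2$. An *arc* is a subset of $G$ with no three collinear points. Let $I_n$ be the least size of an inclusion-maximal arc. Let $D_n$ be the least size of an arbitrary subset of $G$ whose connecting lines cover $G$. Then $D_n\le I_n\le 2n$.

**Previous results.** The problem of estimating $I_n$ appears in Adena, Holton and Kelly [1] and Gardner [9]. Aichholzer, Eppstein and Hainzl [2] give $I_n=\Omega(n^{2/3})$ and note that no general upper bound below $2n$ is known. Computer searches give smaller examples for particular $n$ [2, 16]. The problem of estimating $D_n$ is due to Erdős and Purdy, and Alon [3] proved $n^{2/3}\ll D_n\ll n^{2/3}\log n$.

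**New results.** Fix $\varepsilon>0$ and let $n$ be sufficiently large.

**Theorem 1.** $I_n\le n/(\log n)^{1/2-\varepsilon}$.

**Theorem 2.** $I_n\ge n^{4/5-\varepsilon}$.

**Theorem 3.** $D_n=\Theta(n^{2/3})$.

Theorem 1 settles, in the negative, whether $I_n$ grows linearly. Theorems 2 and 3 show that $I_n>D_n$ for all large $n$, answering a question of [2] (see also the problem list in [6]). We do not determine the exact order of $I_n$.

**Method.** Our starting point is Ghosal's approach to the extensible no-three-in-line problem [10]. He samples points with non-uniform probabilities $w(x)$ and deletes bad configurations. His analysis uses the line weights $w(L)=\sum_{x\in L}w(x)$ and the sums
$$\beta(x)=\sum_{x',x''}w(x')w(x''),$$
where $x,x',x''$ are distinct and collinear. We take the pairs to be ordered.

We use this method to make an arc hard to extend. If a family $\mathcal L$ of lines covers $G$ and $S$ is any arc, then extending $S$ to a maximal arc gives
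$$I_n\le |S|+\sum_{L\in\mathcal L}\bigl(2-|S\cap L|\bigr).\tag{1}$$
Section 2 turns suitable weights into arcs. Section 3 constructs weights of total $o(n)$ whose lines of weight nearly $2$ cover $G$. Sections 4 and 5 prove Theorems 2 and 3 independently.

**Conventions.** The *height* of a rational direction, slope or line is the sup-norm of its primitive direction vector. We write $h(x,x')$ for the height of the line $xx'$. There are $O(h)$ directions of height $h$. A line of height $h\le n$ contains at most $2n/h$ points of $G$.

If $X$ is a sum of independent random variables with values in $[0,a]$, the exponential moment bound gives
$$\mathbb P(X>2\mathbb EX+at)\le e^{-t}.\tag{2}$$

## 2. From weights to arcs

Put $\eta=1/\log n$, $\Lambda=\log n/(\log\log n)^2$ and $\rho=n^{-1/100}$.

**Proposition 4.** Let $w:G\to[0,n^{-0.999}]$. Suppose that $w(L)\le2$ for every line $L$, and that $\beta(x)\le\Lambda$ whenever $w(x)>0$. Then there is a random arc $S$ with $\mathbb P(x\in S)\le w(x)$ for all $x$, and
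$$w(G)-\mathbb E|S|\ll \eta\, w(G)+n^{0.99}.$$

We sample and delete short cycles, as in [7]. We then select points while keeping their probabilities martingales, in the spirit of Johansson [13] and Martinsson [14]. Prellberg [15] recently used a sweep with prescribed selection probabilities for the maximum no-three-in-line problem.

A *$k$-cycle* in a hypergraph consists of distinct vertices $x_1,\dots,x_k$ and distinct edges $e_i\supseteq\{x_i,x_{i+1}\}$, indexed cyclically.

**Lemma 5.** Consider a hypergraph on at most $n^2$ vertices with no cycles of length $2$, $3$ or $4$. Put $u_e=\rho|e|$. Suppose that $u_e\le2-\eta$ for every edge $e$, and $\sum_{e\ni x}u_e^2\le27\Lambda$ for every vertex $x$. Then there is a random set $S$, meeting every edge at most twice, such that $\rho-n^{-3}\le\mathbb P(x\in S)\le\rho$ for all $x$.

*Proof.* Number the vertices $1,2,\dots$. Call $e$ *heavy* if $u_e\ge1/3$, and *light* otherwise. Each edge has a multiplier $m_e$, initially $1$.

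At step $t$, select vertex $t$ with probability $\pi_t=\rho\prod_{e\ni t}m_e$, and let $\xi_t$ be the indicator of its selection. For every $e\ni t$, multiply $m_e$ by
$$1-\theta\,\frac{\xi_t-\pi_t}{1-\pi_t}.$$
Here $\theta=1$ if an earlier vertex of $e$ was selected. Otherwise $\theta=1/2$ for heavy $e$ and $\theta=0$ for light $e$. A second selection in $e$ makes $m_e=0$, so there is never a third.

*Abort* after step $t$ if some $x>t$ has
$$\prod_{e\ni x}\max(1,m_e)>\rho^{-1/2}.\tag{3}$$
In that case freeze all variables and put $S=\emptyset$. If we never abort, let $S$ be the selected set. Every executed step has $\pi_t\le\sqrt\rho$.

*Martingales.* Let $P_x$ equal $\rho\prod_{f\ni x}m_f$ until step $x$ is executed, and $\xi_x$ afterwards. For $x\in e$, let
$$r_{x,e}=\rho\prod_{f\ni x,\ f\ne e}m_f,$$
frozen just before step $x$. A step $t<x$ affects at most one edge through $x$, by a factor that is at most $2$ and has conditional mean $1$. Thus $P_x$ and $r_{x,e}$ are martingales, with $0\le P_x\le 1$ and $0\le r_{x,e}\le2\sqrt\rho$. Since $\mathbb EP_x=\rho$, it suffices to show that we abort with probability at most $n^{-3}$.

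A product of martingales, no two of which can change at the same step, is a martingale. A step that changes $r_{z,e}$ processes a neighbour of $z$ outside $e$. That vertex has no other neighbour in $e$, since there are no $2$- or $3$-cycles. Hence, for any constant $a>0$, both
$$\prod_{z\in e}(1+ar_{z,e})\qquad\text{and}\qquad Y_{x,e}=\sum_{\substack{y,z\in e\\ y<z<x}}P_y\,r_{z,e}\quad(x\in e)$$
are martingales.

A step that changes $Y_{x,e}$ processes a vertex other than $x$ that lies in, or has a neighbour in, $e\setminus\{x\}$. As there are no cycles of length at most $4$, no vertex does this for two edges through $x$. So $\prod_{e\ni x}(1+aY_{x,e})$ is also a martingale.

We claim that, with probability $1-n^{-\omega(1)}$, the final values satisfy
$$\sum_{z\in e}r_{z,e}\le u_e+\frac\eta2\quad\text{for all }e,\qquad \sum_{e\ni x}\min(1,Y_{x,e})\le\frac{\log n}{1000}\quad\text{for all }x.\tag{4}$$

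For the first inequality take $a=\rho^{-1/4}$. The product $\prod_z(1+ar_{z,e})$ has mean at most $\exp(au_e)$ and is at least $\exp\bigl(a(1-2\rho^{1/4})\sum_z r_{z,e}\bigr)$. By Markov's inequality, the failure probability is at most $\exp(-a\eta/4)$.

For the second take $a=\log\log n$. The product $\prod_e(1+aY_{x,e})$ has mean at most $\exp(27a\Lambda)=n^{o(1)}$, and $1+aY\ge(1+a)^{\min(1,Y)}$. The failure probability is therefore $n^{-\omega(1)}$. A union bound proves the claim.

*The inequalities (4) prevent an abort.* Suppose that $x$ satisfies (3) when we abort. Consider $e\ni x$ with $m_e>0$, so at most one vertex of $e$ was selected. Let $F$ be the running product of the factors applied to $m_e$ at steps with no selection. Then $F\ge\max(1,m_e)$. At such a step $z$, the value $1/F$ decreases by at most
$$\frac{\theta\pi_z}{(1-\sqrt\rho)F}.$$

If $e$ is heavy, then $\theta\pi_z=Fr_{z,e}/2$ both before and after its first selection. By (4),
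$$\frac1F\ge1-\frac{2-\eta/2}{2(1-\sqrt\rho)}\ge\frac\eta5.$$

If $e$ is light, then $\theta\pi_z$ is zero up to its first selection and equals $Fr_{z,e}$ afterwards. The sum of $r_{z,e}$ over these later steps is at most $\min(0.4,Y_{x,e})$. Hence $F\le\exp(2\min(1,Y_{x,e}))$.

At most $243\Lambda$ heavy edges contain $x$. The product in (3) is thus at most $(5/\eta)^{243\Lambda}n^{1/500}<\rho^{-1/2}$, a contradiction. ∎

*Proof of Proposition 4.* Put each $x$ in a set $\Omega$ independently, with probability $(1-\eta)w(x)/\rho\le n^{-0.989}$. We make three deletions, each defined in terms of the original $\Omega$.

First, if some line has $\rho|L\cap\Omega|>2-\eta$, delete everything. By Chernoff's inequality this has probability $n^{-\omega(1)}$.

Second, writing $k_L=|L\cap\Omega\setminus\{x\}|$, delete $x$ if
$$\sum_{L\ni x}\min\bigl(4,\rho^2k_L(k_L-1)\bigr)>6\Lambda.$$
The summands are independent and have total mean at most $\beta(x)$. By (2), given $x\in\Omega$, this has probability at most $e^{-\Lambda}\le\eta$.

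Third, for $k=3,4$, delete every configuration of $2k$ distinct points consisting of a $k$-gon with distinct side lines and one further point on each side line. To count these in $G$, note that
$$\sum_z\frac1{h(x,z)}\ll n\log n,\qquad \sum_{z:\,h(x,z)\ge h_0}\frac1{h(x,z)^2}\ll \frac n{h_0}.$$
A point off the line $xx'$ is determined by its directions from $x$ and $x'$. Splitting at $h_0=n^{2/9}$ and applying Cauchy–Schwarz gives
$$\sum_{z\notin xx'}\frac1{h(x,z)h(z,x')}\ll h_0^4+\frac n{\sqrt{h_0}}\ll n^{8/9}.$$
So there are $O\bigl(n^k\cdot n^2(n\log n)^{k-2}n^{8/9}\bigr)$ configurations. The expected number in $\Omega$ is $O(n^{0.98})$.

Let $\Omega'$ be the remaining set. Take as edges its intersections with lines containing at least three of its points. There are no $2$-cycles. A $3$-cycle would give a deleted configuration. So would a $4$-cycle, since its opposite edges are disjoint in the absence of shorter cycles.

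Since $(k+1)^2\le\frac92k(k-1)$ for $k\ge2$, Lemma 5 applies. It gives an arc with $\mathbb P(x\in S)\le\rho\,\mathbb P(x\in\Omega)\le w(x)$ and $\mathbb E|S|\ge\rho\,\mathbb E|\Omega'|-1$. The deletion estimates finish the proof. ∎

## 3. Proof of Theorem 1

Fix an integer $j\ge100$. Implied constants in this section may depend on $j$. Put
$$y=\lfloor(\log n)^{1/(2j+30)}\rfloor,\qquad H=y^j,\qquad \mu=H^3,\qquad\lambda=\mu^j,\qquad K=\lceil e^{y^4}\rceil.$$
Choose primes $q\in(y^{20},2y^{20}]$ and $M\in(e^{y^7},2e^{y^7}]$. Then $\log n\asymp y^{30}H^2$ and $M=n^{o(1)}$. We shall prove $I_n\ll q^3n/H$.

Choose disjoint sets $\mathcal P_1,\dots,\mathcal P_j$ of primes in $(y,2y]$, each of size $\lfloor y/(2j\log y)\rfloor$. Let
$$B=\{p_1\cdots p_j:p_i\in\mathcal P_i\}.$$
Then $H/y\le|B|\le H$, and $H<b\le2^jH$ for all $b\in B$. Let $U$ be the set of rationals in $[-y^8,y^8]$ whose reduced denominator lies in $B$. Thus $|U|\ll y^8H^2$. Slopes of height at most $K$ remain distinct modulo $M$.

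### 3.1. A pattern with prescribed line counts

The lattice points on a line whose slope has denominator $b$ are spaced $b$ apart horizontally. To compensate, we construct a pattern whose line counts are proportional to $b$.

**Lemma 6.** There is a set $Z\subset\mathbb F_M^2$ with $\lambda H\le|Z|\le e^{O(y^3)}$ and the following properties.

1. Let $\sigma$ be a slope of height at most $K$, possibly vertical. A line of slope $\sigma$ contains at most $\lambda b$ points of $Z$ if $\sigma$ has denominator $b\in B$, and at most $\lambda/H^2$ otherwise.
2. Let $\sigma\in U$ have denominator $b$. Call a line of slope $\sigma$ *full* if it contains exactly $\lambda b$ points of $Z$. Among lines of slope $\sigma$, the number meeting $Z$ and the number that are full are both $(1+o(1))|Z|/(\lambda b)$.
3. If $s,t$ are distinct nonzero integers with $|s|,|t|\le K$, then $t(z'-z)=s(z''-z)$ has no solution in distinct points of $Z$.

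*Proof.* Let $Q_i=\prod_{p\in\mathcal P_i}p$, let $Q=\prod_i Q_i=e^{O(y)}$, and let $\Gamma_i=(Q_i/Q)\mathbb Z$. Consider the cosets
$$C=u/p+\Gamma_i\qquad(1\le i\le j,\quad p\in\mathcal P_i,\quad 1\le u<p).$$
For fixed $i$ these are disjoint. By partial fractions, a rational lies in one of them for every $i$ exactly when its denominator belongs to $B$. In that case the denominator is the product of the corresponding primes $p$.

For each $C$, let $A_C$ consist of the integer points $Q^2(t,t^2)$ with
$$t=K+\gamma\quad(\text{sign }+)\qquad\text{or}\qquad t=u/p-K-\gamma\quad(\text{sign }-),$$
where $\gamma\in\Gamma_i\cap[0,y^9)$. Let $N$ be the number of points of each sign.

The chord with parameters $t,t'$ has slope $t+t'$. So a line whose slope $\sigma$ has height at most $K$ can contain two points of $A_C$ only if they have opposite signs and $\sigma\in C$. If $\sigma\in C\cap U$, then at least $(1-2/y)N$ lines of slope $\sigma$ meet $A_C$ twice. Consequently at most $(1+2/y)N$ meet it at all.

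Let $d=\lceil\log_2(2y\mu)\rceil=O(\log y)$. Choose $\mu p$ patterns in $\{+,-\}^d$, and let $E_C\subset A_C^d$ consist of the tuples with these sign patterns. Thus $|E_C|=\mu pN^d$.

Call two tuples *$\sigma$-equivalent* if in every coordinate they lie on a common line of slope $\sigma$. For $\sigma$ of height at most $K$, the equivalence classes in $E_C$ are singletons if $\sigma\notin C$. They have size at most $\mu p$ if $\sigma\in C$. For $\sigma\in C\cap U$, the number of classes and the number of classes of size exactly $\mu p$ are both $(1+o(1))N^d$.

An element of $\prod_CE_C$ is a tuple $(a_1,\dots,a_m)$ of $m=O(y^2)$ integer points, each of sup-norm at most $K^3$. Map it to $\sum_k K^{5k}a_k\bmod M$, and let $Z$ be the image.

For integers $|e_k|\le4K^4$, the sum $\sum_k K^{5k}e_k$ has absolute value at most $e^{O(y^6)}<M$. It vanishes modulo $M$ only if every $e_k$ is zero. Hence our map is injective, and $\sigma$-equivalence classes correspond exactly to nonempty intersections of $Z$ with lines of slope $\sigma$.

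Multiplying the counts over all $C$ proves the size bounds and properties 1 and 2. For denominators outside $B$ we use $(2y\mu)^{j-1}\le\lambda/H^2$. Finally, the equation in property 3 must hold in each coordinate. A parabola has no three collinear points, so in each coordinate the three points coincide. ∎

Below we use that $H$, $q$, $\lambda$ and $|Z|$ are all $K^{o(1)}$, while $K=M^{o(1)}$.

### 3.2. Combining random copies

Take independent copies $Z_r=\alpha_rZ+z_r$, where $\alpha_r\in\mathbb F_M^\times$ and $z_r\in\mathbb F_M^2$ are independent and uniform, for
$$1\le r\le R:=\left\lfloor\frac{\lambda M}{y^{10}H|Z|}\right\rfloor.$$
Note that $qR\le M$.

A *$U$-line* is a line with slope in $U$. By Lemma 6(2), a given $U$-line meets some copy with probability $O(y^{-10}H^{-2})$. Let $\theta$ be the probability that $R-1$ copies miss all $U$-lines through a given point. It does not depend on the point, and $\theta=1-O(y^{-2})$.

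**Lemma 7.** One can define $Y\subset\bigcup_r Z_r$, as a function of the copies, with the following properties.

1. Every $U$-line whose slope has denominator $b$ contains at most $\theta\lambda b+\lambda/H$ points of $Y$.
2. Call such a line *tight* if it contains at least $\theta\lambda b-2\lambda/H$ points of $Y$. Fix $x\in\mathbb F_M^2$ and an interval $J\subset[-2,2]$ of length $1/2$. With probability at least $y^{-12}$, some tight line through $x$ has slope in $J\cap U$.

*Proof.* Condition on $Z_r$. Let $\ell$ be a $U$-line with $k=|\ell\cap Z_r|\ge1$, so $k\le\lambda b$. Let $X$ count the points $z\in\ell\cap Z_r$ for which no $U$-line through $z$, other than $\ell$, meets another copy. Then
$$\mathbb EX=k\bigl(\theta+O(y^{-10}H^{-2})\bigr)=k\theta+o(\lambda/H).$$

A random copy meets two given distinct lines with probability at most $|Z|^2/(M(M-1))$. To see this, fix the two points of $Z$ that are to land on them. For nonparallel lines, the dilation determines the translation. For parallel lines, the dilation and one coordinate of the translation are determined.

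The families of lines attached to two different points of $\ell$ are disjoint. The covariance of the corresponding indicators is therefore at most $R|U|^2|Z|^2/(M(M-1))$. Hence $\operatorname{Var}X\le2k$. Call $(r,\ell)$ *faulty* if $|X-k\theta|>\lambda/H$. By Chebyshev's inequality this has probability $O(H^3/\lambda)$.

Put $z\in Z_r$ into $Y$ if every $U$-line $\ell$ through $z$ misses the other copies and has $(r,\ell)$ not faulty. A $U$-line meeting $Y$ then meets only one copy and is not faulty for it. This proves property 1.

Still conditioning on $Z_r$, suppose that $\ell$ is full for $Z_r$. The expected number of points of $\ell\cap Z_r$ on lines faulty for $r$ is
$$O(\lambda H\cdot|U|\cdot H^3/\lambda)=o(\lambda/H).$$
With probability $1-o(1)$ there are at most $\lambda/H$ such points, $\ell$ misses the other copies, and $(r,\ell)$ is not faulty. Then $\ell$ is tight.

Let $N$ count the pairs $(r,\sigma)$, with $\sigma\in J\cap U$, for which the line through $x$ of slope $\sigma$ is full for $Z_r$. These events are pairwise independent because the translations are uniform. Since $H^2/y\ll|J\cap U|\ll H^2$, we have $y^{-11}\ll\mathbb EN\ll y^{-10}$. Thus $\mathbb EN^2\le2\mathbb EN$.

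Let $N'\le N$ count those pairs whose line is also tight. Then $\mathbb EN'\ge\frac12\mathbb EN$, and
$$\mathbb P(N'>0)\ge\frac{(\mathbb EN')^2}{\mathbb EN^2}\ge\frac{\mathbb EN}8\ge y^{-12}.\qquad∎$$

Repeat this construction independently for $c=1,\dots,q-1$. Apply to the $c$-th repetition the shear
$$\phi_c(x_1,x_2)=(x_1,\ x_2+cq^{-1}x_1).$$
This gives a set $Y_c$ and *$c$-tight* lines with slopes in $U+c/q$. With probability $1-o(1)$, both of the following hold.

**(A)** For every $x\in\mathbb F_M^2$, each $J\in\{[0,\frac12],[-\frac12,0]\}$ and each parity, there is a $c$ of that parity and a $c$-tight line through $x$ with slope in $J$.

**(B)** For all $c$ and all lines $\ell$, we have $|Y_c\cap\ell|\le\lambda/H+4y^7\nu$, where $\nu$ is the largest number of points of $\phi_c(Z)$ on a line parallel to $\ell$.

Indeed, (A) fails with probability at most $4M^2\exp(-y^{-12}(q-1)/2)=o(1)$. For (B), apply (2) to the sum of the intersection sizes of $\ell$ with the $R$ copies. Its mean is $R|Z|/M$, and there are $O(qM^2)$ pairs $(c,\ell)$.

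### 3.3. The weights

Let $G_c$ be the left half $\{x\in G:x_1\le n/2\}$ for odd $c$, and its complement for even $c$. Define
$$w_0(x)=\kappa\cdot\#\{c:\ x\in G_c,\ x\bmod M\in Y_c\},\qquad \kappa=\frac{4qM}{\theta\lambda n}\le\frac Mn.$$
Then $w_0\le n^{-0.999}$ and
$$w_0(G)\ll\kappa qR|Z|(n/M)^2\ll q^2n/H.\tag{5}$$

**Line weights.** Assume (A) and (B). Let $L$ be a line through two grid points, with slope $\tau$, height $h$ and reduction $\ell$ modulo $M$. Its lattice points run through $\ell$ with period $M$. Writing $h'=\min(h,n/M)$, the index $c$ therefore contributes
$$O\!\left(\frac{q\,|Y_c\cap\ell|}{\lambda h'}\right)\tag{6}$$
to $w_0(L)$.

Call $L$ *short* if $h\le K/(2q)$. Then every $\tau-c/q$ has height at most $K$. Call a short line *$c$-special* if $\tau-c/q$ has denominator $b\in B$. This happens for at most one $c$, and then $\tau$ has denominator $qb$.

Call a direction modulo $M$ *exceptional* if it is determined by two points of some $\phi_c(Z)$. There are at most $q|Z|^2$ such directions.

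By (B) and Lemma 6(1), we have $|Y_c\cap\ell|\ll\lambda/H$ if $L$ is short and not $c$-special. The same holds if its direction is not exceptional. There are four cases.

*Case 1: $\tau\in U+c/q$ for some $c$.* Here $L$ is $c$-special and $h\ge qH$. By (6), the other indices contribute $O(q/H^2)$ in total. Each point of $\ell$ has at most $n/(2Mqb)+O(1)$ lifts in $L\cap G_c$. Lemma 7 gives
$$w_0(L)\le2+O(q/H^2).\tag{7}$$
If $L$ crosses $G_c$ from its left side to its right side, the number of lifts equals $n/(2Mqb)+O(1)$. If also $\ell$ is $c$-tight, then
$$w_0(L)\ge2-O(H^{-2}).\tag{8}$$

*Case 2: any other special line.* Here $h\gg y^8qH$. By (B) and (6), $w_0(L)\ll qy^7H/h\ll1/y$.

*Case 3: $L$ is short and not special, or is neither short nor exceptional.* Here $w_0(L)\ll q^2/(Hh')=o(1)$.

*Case 4: $L$ is exceptional and not short.* Here $w_0(L)\ll|Z|/h'=o(1)$.

Thus (7) holds for every line.

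**Triples on lines of height at most $n/M$.** We bound their contribution to $\beta(x)$ by summing $w_0(L)^2$ over these lines through $x$.

Case 1 gives $O(q|U|)=O(y^{28}H^2)$. Case 2 gives
$$O\Bigl(\sum_{b\in B}\ \sum_{a\gg y^8qH}(qy^7H/a)^2\Bigr)=O(qy^6H^2).$$
Case 3 gives $O(q^4H^{-2}\log n)=O(y^{110})$.

For Case 4, a given direction modulo $M$ contains the reductions of $O(h+h^2/M)$ integer vectors of sup-norm at most $h$. Summing over dyadic ranges gives $O\bigl(q|Z|^4(q/K+\log n/M)\bigr)=o(1)$.

The total is $O(y^{28}H^2)=o(\Lambda)$.

**Triples on the remaining lines.** Let $W$ be the sum of $w_0(x)w_0(x')w_0(x'')$ over ordered triples of distinct points on lines of height greater than $n/M$. We estimate its unconditional expectation.

Such a triple has the form $(x,x+sv,x+tv)$, with $v$ primitive and $0<|s|,|t|,|s-t|<M$. Its three residues modulo $M$ are distinct. Put $k=\max(|s|,|t|)$. For fixed $s,t$, there are $O(n^4/k^2)$ choices of $(x,v)$. Since $n/k\ge M$, only $O(q|Z|^2n^4/(Mk^2))$ of them have exceptional direction. Also $\sum_{s,t}k^{-2}\ll y^7$.

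There are at most $qR\le M$ sheared copies. Each contains a given residue with probability $|Z|/M^2$, and two given distinct residues with probability $O(|Z|^2/M^3)$. Bound $w_0(x)$ by $\kappa$ times the number of copies containing $x\bmod M$, and expand the product.

- Terms using three different copies contribute $O\bigl(n^4y^7(\kappa qR|Z|/M^2)^3\bigr)=O(ny^{127}/H^3)$.
- Terms using exactly two copies require an exceptional direction. Their expected weight per triple is $O(|Z|^3/n^3)$. They contribute $O(ny^7q|Z|^5/M)$.
- Terms using one copy also require an exceptional direction, and have expected weight $O(M|Z|^2/n^3)$ per triple. Moreover, $t/s\bmod M$ must be one of at most $|Z|^3$ ratios, and $k>K$ by Lemma 6(3). Each $k$ and ratio allow $O(1)$ pairs $(s,t)$, so here $\sum k^{-2}\ll|Z|^3/K$. These terms contribute $O(nq|Z|^7/K)$.

Hence $\mathbb EW\ll ny^{127}/H^3=o(n/H)$. Fix an outcome satisfying (A), (B) and $W\le n/H$.

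Set the weight to zero at every point where these remaining lines contribute more than $H^2$ to $\beta$. This removes total weight at most $n/H^3$. Then multiply all weights by $1-Cq/H^2$, with $C$ a sufficiently large constant. The resulting function $w$ satisfies the hypotheses of Proposition 4.

### 3.4. Completing the arc

Let $\mathcal L$ consist of the lines through a grid point that, for some $c$:

- have slope in $(U+c/q)\cap[-\frac12,\frac12]$;
- have a $c$-tight reduction; and
- cross $G_c$ from its left side to its right side.

These lines cover $G$. Given $x$, use (A) with the parity of the half not containing $x$. Choose $J$ so that, when travelling from $x$ towards that half, the line moves towards the farther horizontal side of the square. Its total vertical displacement is at most $(n-1)/2$, so it crosses that half completely.

The family $\mathcal L$ has $O(qH^2)$ slopes. For each slope there are $O(R|Z|/(\lambda H))=O(M/H^2)$ tight lines modulo $M$. Each has $O(nqH/M)$ lifts meeting $G$. Thus $|\mathcal L|\ll q^2Hn$, and each point lies on $O(qH^2)$ members of $\mathcal L$. By (8),
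$$\sum_{L\in\mathcal L}(2-w(L))\ll q^2Hn\cdot\frac q{H^2}+qH^2\cdot\frac n{H^3}\ll\frac{q^3n}H.$$

Take $S$ from Proposition 4 and take expectations in (1). Using (5) and $\eta\le H^{-2}$, we obtain
$$I_n\ll\frac{q^3n}H+qH^2\bigl(\eta w(G)+n^{0.99}\bigr)\ll\frac{q^3n}H\ll\frac n{(\log n)^{(j-60)/(2j+30)}}.$$
Choosing $j$ large in terms of $\varepsilon$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

Write $A\lesssim A'$ for $A\le n^{o(1)}A'$. A nonzero integer of size $n^{O(1)}$ has $\lesssim1$ divisors. We also use two published facts.

**(F1)** A plane curve of degree $d$, irreducible over $\mathbb Q$, contains $O(d^2n^{1/d}(\log n)^{C})$ points of $G$, with absolute constants [4, Theorem 2].

**(F2)** Suppose that coprime polynomials of degrees $d,e$ vanish on a finite planar set $X$. Then every function on $X$ is the restriction of a polynomial of degree at most $d+e$. This is the classical interpolation property of complete intersections; see [8].

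Put $T=n^{2/5}$, and let $S$ be an arc of size $m\le T^2$. We prove
$$\sum_{x\ne x'\in S}\frac1{h(x,x')}\lesssim m\sqrt T.\tag{9}$$
If $S$ is maximal, its connecting lines cover $G$, so the left side is at least $n/2$. Thus (9) implies Theorem 2.

### 4.1. Reduction to nearest neighbours

Let $q\ge1$ be an integer. If $x\in S$ is congruent modulo $q$ to another point of $S$, let $\nu_q(x)$ be a nearest such point in Euclidean distance. Let $\mathcal N$ be the set of all pairs $(x,\nu_q(x))$. We claim
$$\sum_{x\ne x'\in S}\frac1{h(x,x')}\lesssim\sum_{(x,x')\in\mathcal N}\frac1{h(x,x')}.\tag{10}$$

For $g\le n$ and a power of two $R\le2n$, define a *cell* to be the intersection of $S$ with a residue class modulo $g$ and a square $gR(z+[0,2)^2)$, where $z\in\mathbb Z^2$. A pair whose difference has gcd $g$ and whose height lies in $(R/2,R]$ belongs to such a cell. The pairs assigned in this way to a cell of size $k\ge2$ contribute $O(k^2/R)$.

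For each integer $1\le s\le\sqrt{k/2}$, at least $k/2$ points $x$ of the cell are congruent modulo $gs$ to another point of it. Each satisfies $h(x,\nu_{gs}(x))\le3R/s$. Summing $1/h(x,\nu_{gs}(x))$ over these $s$ and $x$ gives $\gg k^2/R$.

A given pair of $\mathcal N$ is used $\lesssim1$ times: $gs$ divides its difference, there are $O(\log n)$ choices of $R$, and there are at most four relevant squares. This proves (10).

### 4.2. Removing rich conics

While some conic contains more than $T$ of the remaining points of $S$, remove those points. We obtain conics $C_1,\dots,C_r$, with $r\le m/T\le T$, and a remainder $S_0$.

Since $S$ is an arc, each $C_i$ is nondegenerate. It is determined by five grid points, so it has an integer equation $F_i=0$ with coefficients of size $n^{O(1)}$. Two of these conics share at most four points. Hence $\sum_i|S\cap C_i|\le m+4r^2\le5m$.

The next lemma uses the determinant method of Bombieri–Pila [5] and Heath-Brown [11]; compare Helfgott–Venkatesh [12].

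**Lemma 8.** There are $\lesssim mT$ pairs $(x,q)$ such that $x\in S_0$ is congruent modulo $q$ to another point of $S_0$.

*Proof.* For a finite set $X$, let $r_d(X)$ be the dimension of the space of restrictions to $X$ of polynomials of degree at most $d$. Put
$$\Delta(X)=\sum_{d\ge0}\bigl(|X|-r_d(X)\bigr).$$
This is invariant under invertible affine maps and is at least $|X|-1$. Any $|X|$ monomials that are linearly independent on $X$ have degree sum at least $\Delta(X)$. A greedy choice attains equality.

Let $\Delta_q(X)$ be the sum of $\Delta(X')$ over the residue classes $X'$ of $X$ modulo $q$. The number of pairs in the lemma is at most $2\sum_q\Delta_q(S_0)$.

*Step 1: $\sum_q\Delta_q(S_0)\lesssim\Delta(S_0)$.* For nonempty $X\subset S_0$, let $\delta$ be the evaluation determinant on $X$ of a greedy choice of monomials. Then
$$0<|\delta|\le|X|!\,n^{\Delta(X)}\le n^{2\Delta(X)}.$$

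Write a class modulo $q$ as $X'=x_0+qX''$, and expand the monomials about $x_0$. By multilinearity, every minor with row set $X'$ is divisible by $q^{\Delta(X'')}=q^{\Delta(X')}$. Laplace expansion gives $q^{\Delta_q(X)}\mid\delta$.

In particular, $\Delta_{p^a}(X)\le v_p(\delta)/a$ for every prime power $p^a$. Only $p^a<n$ contribute, so
$$\sum_{p,a}\Delta_{p^a}(X)\le A\,\Delta(X),\qquad A\asymp\log n\log\log n.$$

Let $E_k$ be the sum of $\Delta_q(S_0)$ over those $q$ with exactly $k$ distinct prime factors. Applying the last inequality to every class modulo every such $q$ gives $(k+1)E_{k+1}\le AE_k$. Only $k\le2\log n/\log\log n$ contribute. In this range $A^k/k!\le n^{o(1)}$, which proves Step 1.

*Step 2: $\Delta(S_0)\lesssim mT$.* It suffices to find, for every nonempty $X\subset S_0$, a polynomial of degree $\lesssim T$ that is nonzero at exactly one point of $X$. Removing points one at a time then gives a nonsingular triangular evaluation matrix.

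Let $P$ be a nonzero rational polynomial of least degree vanishing on $X$. Counting dimensions gives $\deg P\le2T$. Write $P=P_1P_2$, with $P_1$ irreducible of degree $d\ge1$. The set $X_1=\{x\in X:P_2(x)\ne0\}$ is nonempty and lies on $P_1=0$.

We have $|X_1|/d\lesssim T$. For $d=1$ this holds because $S$ is an arc, and for $d=2$ by the choice of $S_0$. For $3\le d\le2T$ it follows from (F1), since $dn^{1/d}\ll T$.

Put $e=d+\lceil2|X_1|/d\rceil$. The polynomials of degree at most $e$, modulo $P_1$, form a space of dimension $d(2e-d+3)/2>|X_1|$. So one of them vanishes on $X_1$ and is coprime to $P_1$. By (F2), some polynomial of degree at most $d+e$ is nonzero at exactly one point of $X_1$. Multiplying it by $P_2$ completes the proof. ∎

### 4.3. Proof of (9)

First consider pairs on a common conic $C_i$. Fix $x\in S\cap C_i$, and write
$$F_i(x+v)=\ell(v)+Q(v),$$
where $\ell(v)=av_1+bv_2$ and $Q$ is a quadratic form. Nondegeneracy gives $Q(b,-a)\ne0$.

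If $x+gv\in C_i$, with $v$ primitive and $g$ a nonzero integer, then $Q(v)\mid\ell(v)$. Modulo $Q(v)$ we therefore have $v_1(b,-a)\equiv bv$ and $v_2(b,-a)\equiv-av$. Since $\gcd(v_1,v_2)=1$, it follows that $Q(v)\mid Q(b,-a)$.

Thus $Q(v)$ takes $\lesssim1$ values. Each value is attained by $O(R)$ vectors of sup-norm at most $R$. Summing over dyadic $R$, and then over $x$ and $i$, shows that these pairs contribute $\lesssim m$ to the right side of (10).

We claim that there are $\lesssim mT$ other pairs in $\mathcal N$. Lemma 8 handles those with both points in $S_0$. For any remaining pair $(x,\nu_q(x))$, one endpoint lies on some $C_i$ and the other endpoint $z$ does not. Hence $q\mid F_i(z)\ne0$. There are $\lesssim mT$ choices of $(z,i,q)$. Each gives at most seven pairs, since a point in a planar set is a nearest neighbour of at most six others. This proves the claim.

Suppose $d_x$ of these other pairs begin at $x$. Their directions are distinct because $S$ is an arc, so their reciprocal heights sum to $O(\sqrt{d_x})$. Finally,
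$$\sum_x\sqrt{d_x}\le\Bigl(m\sum_xd_x\Bigr)^{1/2}\lesssim m\sqrt T.$$
Together with (10), this proves (9) and Theorem 2. ∎

## 5. Proof of Theorem 3

The lower bound is in [3]. For the upper bound we let the density vary over dyadic shells, as in [10], with the shells centred at the corners.

Let $r(x)$ be the sup-distance from $x$ to the nearest corner of $G$. For each $i\ge3$ with $2^i\le n$, use Bertrand's postulate to choose a prime $p_i\asymp2^{2i/3}$ with $2p_i^{3/2}\le2^i$. Let
$$S=\{x\in G:r(x)<8\}\ \cup\ \bigcup_i\{x\in G\cap p_i\mathbb Z^2:r(x)<2^{i+2}\}.$$
Then $|S|\ll1+\sum_i(2^i/p_i)^2\ll n^{2/3}$.

Let $x\in G\setminus S$. Choose $i$ with $2^i\le r(x)<2^{i+1}$, and put $p=p_i$. By pigeonhole, as in Thue's lemma, there is a nonzero integer vector $v$ with $\|v\|_\infty\le\sqrt p$ and $\det(v,x)\equiv0\pmod p$. Since $v\not\equiv0\pmod p$, two of the points
$$x+kv,\qquad 0\le k<2p,$$
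belong to $p\mathbb Z^2$. This holds for either sign of $v$, and both points are within distance $2^i$ of $x$.

After exchanging coordinates if necessary, $x$ is at distance at least $2^i$ from both vertical sides. Choose the sign of $v$ so that it does not point away from the farther horizontal side. That side is at distance at least $(n-1)/2\ge2^i$. Both points then lie in $G$, at distance less than $2^{i+2}$ from a corner. They belong to $S$, and their line contains $x$. ∎
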